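\documentclass[11pt,tbtags]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}

\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\CF}{{\mathcal{F}}}
\newcommand{\CT}{{\mathcal{T}}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title[A game call option with unobserved return]{An elementary approach to the game call option on an asset with unobserved return}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Angelis, Gensbittel and Villeneuve proved that the perpetual game call option on an asset with unobserved return has a value, that the seller has an optimal hitting time, and that the stopped value processes are super- and submartingales, although the payoffs are not uniformly integrable. We give a short proof of their theorem which uses no existence result for stopping games and no free boundary. We also recover their Nash equilibrium by a direct argument, and we find the exact range of parameters in which it is an equilibrium from every interior starting point.
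\end{abstract}

\maketitle

\section{Introduction}

A game option, in the sense of Kifer \cite{kifer}, is an American option which the seller may cancel by paying a penalty. Its price is the value of a zero-sum stopping game of the kind introduced by Dynkin \cite{dynkin}. De Angelis, Gensbittel and Villeneuve \cite{DGV} studied the perpetual game call when neither player knows the return of the asset.

In their model the price is a geometric Brownian motion with volatility $\sigma>0$ and drift $r-\delta_0D$. Here $r>0$ is the discount rate, $\delta_0>0$, and $D\in\{0,1\}$ is unobserved. Let $X$ be the price and $Y$ the conditional probability of $\{D=1\}$ given past prices. With $\theta:=\delta_0/\sigma$, the filtering equations \cite[Ch.~9]{LS} read
\begin{equation}\label{XY}
\left\{
\begin{array}{ll}
dX_t=(r-\delta_0Y_t)X_t\,dt+\sigma X_t\,dW_t, & X_0=x,\\[3pt]
dY_t=-\theta\,Y_t(1-Y_t)\,dW_t, & Y_0=y,
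\end{array}
\right.
\end{equation}
where $W$ is a Brownian motion and $(x,y)\in E:=[0,\infty)\times[0,1]$. As in \cite[Sec.~3]{DGV}, the game is posed directly for this system. Let $(\CF_t)_{t\ge0}$ be the augmented filtration of $W$ and $\CT$ the set of its stopping times, with values in $[0,\infty]$. Given a strike $K>0$ and a penalty $\eps_0>0$, put
\[
G_1(x):=(x-K)^+,\qquad G_2(x):=G_1(x)+\eps_0 .
\]
The buyer chooses $\tau\in\CT$ to maximise, and the seller chooses $\gamma\in\CT$ to minimise,
\begin{equation}\label{M}
M_{x,y}(\tau,\gamma):=\EE\big[e^{-r\tau}G_1(X_\tau)\indic_{\{\tau\le\gamma\}}+e^{-r\gamma}G_2(X_\gamma)\indic_{\{\gamma<\tau\}}\big],
\end{equation}
where nothing is paid on $\{\tau\wedge\gamma=\infty\}$. The game has a value if equality holds in
\[
\underline V(x,y):=\sup_\tau\inf_\gamma M_{x,y}(\tau,\gamma)\le\inf_\gamma\sup_\tau M_{x,y}(\tau,\gamma)=:\overline V(x,y).
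\]

The classical existence theorems ask for payoffs that are bounded (Stettner \cite{stettner}, Lepeltier and Maingueneau \cite{LM}) or have an integrable supremum (Ekstr\"om and Peskir \cite{EP}). More recent work allows payoffs of class (D), see \cite{KR}. These conditions fail here: if $x>0$ and $y<1$, then $e^{-rt}X_t$ tends to zero almost surely while its mean stays at or above $x(1-y)$. Ekstr\"om and Villeneuve \cite{EV} need no integrability, but their method is one-dimensional. A related game driven by a hidden Markov chain is studied by Gapeev \cite{gapeev}.

The main theorem of \cite{DGV} (Theorem 3.2 there, Theorem \ref{value} below) states that the value nevertheless exists, that the seller has an optimal hitting time, and that the stopped value processes are super- and submartingales. The only earlier proof we know is the original one. It truncates the payoffs, solves each truncated game by the theorem of \cite{EP}, and passes to the limit in the values and in the strategies. For the submartingale property it also constructs the exercise boundaries of the truncated games and proves that these boundaries and their hitting times converge.

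Our proof starts from the observation that, although the payoffs are unbounded, \emph{their difference is bounded}. The functions lying between $G_1$ and $G_2$ therefore form a complete space for the uniform distance, and the discrete-time Bellman operator is a contraction on it. Its fixed points are equicontinuous as the time step vanishes, and any limit point inherits their super- and submartingale properties. The bounded difference is used once more at the end: a buyer who exercises no later than a date $T$ loses at most $\eps_0e^{-rT}$, so uniform integrability is never needed. Beyond basic facts on stochastic differential equations, the argument uses only the contraction principle, the Arzel\`a--Ascoli theorem and optional sampling.

In \cite[Props.~7.3 and 7.6]{DGV} the two hitting times are shown to form a Nash equilibrium provided that
\begin{equation}\label{old}
\sigma^2>\delta_0,\qquad r>\frac{\delta_0(\delta_0+\sigma^2)}{2\sigma^2},\qquad r\ne\frac{\delta_0+\sigma^2}{2}.
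\end{equation}
The proof there relies on the monotonicity and the asymptotics of the buyer's boundary in parabolic coordinates. We replace this analysis by the fact that the boundary lies between two hyperbolas $xy=\text{const}$. This gives the equilibrium under a condition which is weaker than \eqref{old} and cannot be improved (Theorem \ref{Nash}). The finer description of the stopping sets and the differentiability of the value, treated in \cite[Secs.~4--6]{DGV}, are neither used nor reproved here.

Several ingredients are borrowed. The discrete recursion goes back to Dynkin \cite{dynkin} and Neveu \cite{neveu}; see also the survey \cite{kifersurvey}. Time discretisation of game options appears in \cite{kifer}, and compactness of discrete-time values is a familiar device for games with vanishing stage duration \cite{sorin}. The plan of building a candidate and verifying it with truncated strategies for the buyer is that of \cite{EV}, where the truncation is in space. The reduction of the buyer's optimality to a vanishing remainder is taken from \cite[Thm.~4.4]{EV} and \cite{DGV}. Majorising a call payoff by a tangent power function is classical, see \cite{BL}, and so is the use of a measure under which the posterior odds are a geometric Brownian motion, see for instance \cite{EL}.

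Section \ref{sec:dyn} records the facts on $(X,Y)$ that we need, and Section \ref{sec:value} contains the whole proof of the main theorem. Section \ref{sec:region} locates the buyer's stopping region, Section \ref{sec:nash} deals with the equilibrium, and Section \ref{sec:concl} comments on the scope of the method.

\section{Dynamics of the price and of the belief}\label{sec:dyn}

The function $y(1-y)$ is $1$-Lipschitz on $[0,1]$ and vanishes at the endpoints. Hence \eqref{XY} has a unique strong solution, which is a continuous Markov process in $E$. For a Borel function $f\ge0$ on $E$ we write
\[
\widehat f_t:=e^{-rt}f(X_t,Y_t),\qquad P_hf(x,y):=\EE\big[\widehat f_h\big].
\]
Then $P_hf$ is Borel, and the Markov property reads
\begin{equation}\label{markov}
\EE\big[\widehat f_{t+h}\,\big|\,\CF_t\big]=e^{-rt}P_hf(X_t,Y_t).
\end{equation}
Solving the first equation in \eqref{XY} gives
\begin{equation}\label{X}
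X_t=xR_t\,e^{-\delta_0\int_0^tY_s\,ds},\qquad R_t:=e^{\sigma W_t+(r-\sigma^2/2)t}.
\end{equation}
In particular $e^{-rt}X_t\to0$ a.s. Moreover $X_t\le xR^*_T$ for $t\le T$, where $R^*_T:=\sup_{t\le T}R_t$ is square integrable by Doob's inequality.

Let $(X',Y')$ be the solution started from $(x',y')$ and driven by the same $W$. It\^o's isometry and Gronwall's lemma give $\EE[(Y_t-Y'_t)^2]\le e^{\theta^2t}(y-y')^2$, while \eqref{X} gives
\[
\sup_{t\le T}|X_t-X'_t|\le R^*_T\Big(|x-x'|+x\delta_0\int_0^T|Y_s-Y'_s|\,ds\Big).
\]
By the Cauchy--Schwarz inequality there is a constant $C_T$, independent of the starting points, such that
\begin{equation}\label{flow}
\EE\Big[\sup_{t\le T}|X_t-X'_t|\Big]\le C_T\big(|x-x'|+x|y-y'|\big).
\end{equation}

\section{The value of the game}\label{sec:value}

We first construct a candidate for the value. Throughout, $\NN=\{0,1,2,\dots\}$.

\begin{lem}\label{lem:discrete}
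For each $n\in\NN$ there is a Borel function $U^n$ on $E$ such that
\begin{equation}\label{bellman}
U^n=\min\big\{G_2,\max\{G_1,P_hU^n\}\big\},\qquad h=2^{-n}.
\end{equation}
A subsequence of $(U^n)$ converges, uniformly on compact sets, to a continuous function $U$ with $G_1\le U\le G_2$.
\end{lem}

\begin{proof}
Since $G_2-G_1=\eps_0$, the Borel functions $f$ with $G_1\le f\le G_2$ form a complete metric space for the uniform distance. The map $f\mapsto\min\{G_2,\max\{G_1,P_hf\}\}$ sends this space into itself and is a contraction with constant $e^{-rh}$. Let $U^n$ be its fixed point.

Fix $T\in\NN$ and two starting points $(x,y)$, $(x',y')$, and set
\[
\Delta_t:=e^{-rt}\big|U^n(X_t,Y_t)-U^n(X'_t,Y'_t)\big|,\qquad A:=\sup_{t\le T}|X_t-X'_t|+\eps_0e^{-rT}.
\]
The payoffs are $1$-Lipschitz and $0\le U^n-G_1\le\eps_0$, so $\Delta_T\le A$. Minima and maxima are $1$-Lipschitz for the supremum norm, so \eqref{bellman} and \eqref{markov} give
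\[
\Delta_t\le\max\big\{|X_t-X'_t|,\ \EE[\Delta_{t+h}\,|\,\CF_t]\big\}.
\]
By backward induction, $\Delta_t\le\EE[A\,|\,\CF_t]$ for $t=T,T-h,\dots,0$. At $t=0$, in view of \eqref{flow}, this yields
\[
|U^n(x,y)-U^n(x',y')|\le C_T\big(|x-x'|+x|y-y'|\big)+\eps_0e^{-rT}.
\]
The right-hand side does not depend on $n$, and $T$ is arbitrary. Thus $(U^n)$ is equicontinuous at every point of $E$, and the Arzel\`a--Ascoli theorem applies.
\end{proof}

From now on, limits in $n$ are taken along this subsequence. Fix $(x,y)\in E$ and define, with $\inf\emptyset=\infty$,
\[
\tau_U:=\inf\{t\ge0\,|\,U(X_t,Y_t)=G_1(X_t)\},\qquad
\gamma_U:=\inf\{t\ge0\,|\,U(X_t,Y_t)=G_2(X_t)\}.
\]

\begin{lem}\label{lem:mart}
The process $(\widehat U_{t\wedge\gamma_U})_{t\ge0}$ is a supermartingale and $(\widehat U_{t\wedge\tau_U})_{t\ge0}$ is a submartingale.
\end{lem}

\begin{proof}
Consider the stopping times
\[
\gamma_n:=\inf\big\{t\in2^{-n}\NN\ \big|\ t\ge\gamma_U\ \text{ or }\ U^n(X_t,Y_t)=G_2(X_t)\big\}.
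\]
By \eqref{bellman} we have $U^n\ge P_hU^n$ on $\{U^n<G_2\}$. Hence, by \eqref{markov}, the process $\widehat U^n_{t\wedge\gamma_n}$, $t\in2^{-n}\NN$, is a supermartingale.

We claim that $\gamma_n\to\gamma_U$ a.s. Clearly $\gamma_n\le\gamma_U+2^{-n}$. If $t<\gamma_U(\omega)$, the path of $(X,Y)$ on $[0,t]$ is a compact subset of $\{U<G_2\}$. By uniform convergence, $U^n<G_2$ on this compact set for all large $n$, and then $\gamma_n(\omega)>t$. This proves the claim.

It follows that $\widehat U^n_{t\wedge\gamma_n}\to\widehat U_{t\wedge\gamma_U}$ a.s.\ for every $t$. For $t\le T$ all these variables lie between $0$ and $xR^*_T+\eps_0$. Dominated convergence therefore gives
\[
\EE\big[\widehat U_{t\wedge\gamma_U}\indic_B\big]\le\EE\big[\widehat U_{s\wedge\gamma_U}\indic_B\big],\qquad B\in\CF_s,
\]
first for dyadic $s<t$, and then for all $s<t$ by approximation from the right.

For the second assertion, replace $(\gamma_U,G_2)$ by $(\tau_U,G_1)$ and use that $U^n\le P_hU^n$ on $\{U^n>G_1\}$.
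\end{proof}

We can now prove \cite[Thm.~3.2]{DGV}. Continuity of the value comes with the construction.

\begin{thm}\label{value}
For every $(x,y)\in E$ the game \eqref{M} has a value $V(x,y)=\underline V(x,y)=\overline V(x,y)$, and $V$ is continuous. Let
\[
\tau_*:=\inf\{t\ge0\,|\,V(X_t,Y_t)\le G_1(X_t)\},\qquad
\gamma_*:=\inf\{t\ge0\,|\,V(X_t,Y_t)\ge G_2(X_t)\}.
\]
Then:
\begin{itemize}
\item[(i)] $\gamma_*$ is optimal for the seller, that is, $M_{x,y}(\tau,\gamma_*)\le V(x,y)$ for all $\tau\in\CT$;
\item[(ii)] $e^{-r(t\wedge\gamma_*)}V(X_{t\wedge\gamma_*},Y_{t\wedge\gamma_*})$, $t\ge0$, is a closed supermartingale;
\item[(iii)] $e^{-r(t\wedge\tau_*)}V(X_{t\wedge\tau_*},Y_{t\wedge\tau_*})$, $t\ge0$, is a submartingale.
\end{itemize}
\end{thm}

\begin{proof}
We have $0\le\widehat U_t\le e^{-rt}(X_t+\eps_0)\to0$, so we set $\widehat U_\infty:=0$. By Fatou's lemma the non-negative supermartingale $\widehat U_{t\wedge\gamma_U}$ is closed by its limit $\widehat U_{\gamma_U}$. Recall that $U\ge G_1$, and that $U=G_2$ at time $\gamma_U$ when this time is finite. Optional sampling gives, for every $\tau\in\CT$,
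\begin{equation}\label{seller}
U(x,y)\ge\EE\big[\widehat U_{\tau\wedge\gamma_U}\big]\ge M_{x,y}(\tau,\gamma_U).
\end{equation}

Next fix $T>0$ and let $\tau:=\tau_U\wedge T$. At time $\tau$ either $U=G_1$, or $\tau=T$ and $U\le G_1+\eps_0$. In both cases $\widehat U_\tau\le e^{-r\tau}G_1(X_\tau)+\eps_0e^{-rT}$. Since also $U\le G_2$, optional sampling of the submartingale at the bounded time $\tau\wedge\gamma$ gives, for every $\gamma\in\CT$,
\begin{equation}\label{buyer}
U(x,y)\le\EE\big[\widehat U_{\tau\wedge\gamma}\big]\le M_{x,y}(\tau_U\wedge T,\gamma)+\eps_0e^{-rT}.
\end{equation}

From \eqref{seller} and \eqref{buyer} we get $\overline V\le U\le\underline V+\eps_0e^{-rT}$. Letting $T\to\infty$ shows that the value exists and equals $U$. Hence $\tau_*=\tau_U$ and $\gamma_*=\gamma_U$, and (i)--(iii) have already been proved.
\end{proof}

\section{Bounds on the buyer's stopping region}\label{sec:region}

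To decide whether $\tau_*$ is optimal we isolate the part of the discounted price which is not uniformly integrable. Write
\[
e^{-rt}X_t=e^{-rt}H_t+N_t,\qquad H_t:=X_tY_t,\qquad N_t:=e^{-rt}X_t(1-Y_t).
\]
Since $\sigma\theta=\delta_0$, It\^o's formula gives
\begin{equation}\label{HN}
dH_t=(r-\delta_0)H_t\,dt+\big(\sigma-\theta(1-Y_t)\big)H_t\,dW_t,\qquad dN_t=(\sigma+\theta Y_t)N_t\,dW_t .
\end{equation}
Both volatilities are bounded in absolute value by $\sigma+\theta$. In particular $N$ is a martingale and $e^{-rt}H_t$ is a supermartingale. For $c>0$ let
\[
\lambda_c:=\inf\{t\ge0\,|\,H_t\ge c\}.
\]
The second implication in the next lemma is contained in \cite[Prop.~4.1]{DGV}, and we prove it in essentially the same way.

\begin{lem}\label{lem:hyp}
Let $a:=rK/\delta_0$. There is a constant $b<\infty$ such that, for all $x>0$ and $y\in[0,1]$,
\[
xy\ge b\quad\Longrightarrow\quad V(x,y)=G_1(x)\quad\Longrightarrow\quad xy\ge a.
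\]
Consequently $\lambda_a\le\tau_*\le\lambda_b$ whenever $x>0$.
\end{lem}

\begin{proof}
The polynomial $q\mapsto q(r-\delta_0)-r+\frac12q(q-1)(\sigma+\theta)^2$ equals $-\delta_0$ at $q=1$, so it is negative on $[1,p]$ for some $p>1$. By \eqref{HN} and It\^o's formula, $e^{-rt}H_t^q$ is a non-negative supermartingale for every $q\in[1,p]$. Put $b:=pK/(p-1)$.

Suppose that $s:=xy\ge b$, and take $q:=s/(s-K)\in(1,p]$. The function $u\mapsto(s-K)(u/s)^q$ is non-negative and convex on $[0,\infty)$, and its tangent at $u=s$ is $u\mapsto u-K$. It therefore dominates $(u-K)^+$, so that
\[
e^{-rt}G_1(X_t)\le N_t+e^{-rt}(H_t-K)^+\le N_t+(s-K)\,e^{-rt}(H_t/s)^q .
\]
The right-hand side is a non-negative supermartingale with initial value $x-K$. Hence $V(x,y)\le\sup_\tau M_{x,y}(\tau,\infty)\le x-K$, which proves the first implication.

For the second one, note that the strategy $\tau=1$ gives $V(x,y)\ge e^{-r}\EE[\eps_0\wedge G_1(X_1)]$. This is positive because $X_1\ge xR_1e^{-\delta_0}$. So if $V(x,y)=G_1(x)$, then $V(x,y)=x-K$, and $\gamma_*>0$ by continuity. If we also had $xy<a$, the time $\rho:=\gamma_*\wedge\lambda_a\wedge1$ would be positive. Theorem \ref{value}(ii) and It\^o's formula would then give the contradiction
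\[
V(x,y)\ge\EE\big[e^{-r\rho}(X_\rho-K)\big]=x-K+\EE\Big[\int_0^\rho e^{-rt}(rK-\delta_0H_t)\,dt\Big]>x-K .
\qedhere
\]
\end{proof}

\section{A sharp condition for the Nash equilibrium}\label{sec:nash}

The law of $H$ becomes explicit when $N$ is used as a density. For $x>0$ and $y\in(0,1)$ set
\[
\kappa:=r+\frac{\sigma^2}{2}-\delta_0-\frac{\delta_0^2}{2\sigma^2},\qquad L_t:=(\sigma-\theta)W_t+\kappa t,
\]
\[
\Gamma_t:=\frac1x\,e^{-\sigma W_t-(r+\sigma^2/2)t}+\frac{1-y}{xy}\,e^{-L_t}.
\]

\begin{lem}\label{lem:girsanov}
For $x>0$, $y\in(0,1)$ and $c,T>0$ we have
\[
\EE\big[N_T\indic_{\{\lambda_c>T\}}\big]=x(1-y)\,\PP\Big(\min_{t\le T}\Gamma_t>1/c\Big).
\]
\end{lem}

\begin{proof}
Define a probability on $\CF_T$ by $d\QQ=(N_T/N_0)\,d\PP$. By \eqref{HN} and Girsanov's theorem, $\widetilde W_t:=W_t-\int_0^t(\sigma+\theta Y_s)\,ds$ is a $\QQ$-Brownian motion on $[0,T]$. Both $Y$ and $1-Y$ stay positive, since they solve linear equations with bounded coefficients. It\^o's formula gives
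\begin{align*}
d\ln X_t&=\sigma\,dW_t+\big(r-\delta_0Y_t-\tfrac{\sigma^2}{2}\big)dt=\sigma\,d\widetilde W_t+\big(r+\tfrac{\sigma^2}{2}\big)dt,\\
d\ln\frac{Y_t}{1-Y_t}&=-\theta\,dW_t+\theta^2\big(Y_t-\tfrac12\big)dt=-\theta\,d\widetilde W_t-\big(\delta_0+\tfrac{\theta^2}{2}\big)dt .
\end{align*}
Since $1/H=1/X+(1-Y)/(XY)$, the law of $(1/H_t)_{t\le T}$ under $\QQ$ is that of $(\Gamma_t)_{t\le T}$ under $\PP$. The left-hand side of the claim is $N_0\,\QQ(\lambda_c>T)$, and the result follows.
\end{proof}

Recall that $(\tau_*,\gamma_*)$ is a Nash equilibrium at $(x,y)$ if
\[
M_{x,y}(\tau,\gamma_*)\le M_{x,y}(\tau_*,\gamma_*)\le M_{x,y}(\tau_*,\gamma)\qquad\text{for all }\tau,\gamma\in\CT.
\]
By Theorem \ref{value}, this holds if and only if $V(x,y)\le M_{x,y}(\tau_*,\gamma)$ for all $\gamma\in\CT$.

\begin{thm}\label{Nash}
The pair $(\tau_*,\gamma_*)$ is a Nash equilibrium at every $(x,y)\in(0,\infty)\times(0,1)$ if and only if
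\begin{equation}\label{cond}
\kappa>0,\qquad\text{or}\qquad\kappa=0\ \text{ and }\ \sigma^2\ne\delta_0 .
\end{equation}
If \eqref{cond} fails then, for each $x>K$, the time $\tau_*$ is not optimal for all sufficiently small $y>0$.
\end{thm}

\begin{proof}
\emph{Step 1.} Assume \eqref{cond}. Then $\limsup_{t\to\infty}L_t=\infty$ a.s. The first term of $\Gamma_t$ tends to zero, so $\inf_{t\ge0}\Gamma_t=0$ a.s.

Fix $\gamma\in\CT$ and $T>0$. On $\{\tau_*\wedge\gamma\le T\}$ the variable $\widehat V_{\tau_*\wedge\gamma}$ is at most the discounted payoff of the pair $(\tau_*,\gamma)$. On $\{\tau_*>T\}$ Lemma \ref{lem:hyp} gives $\lambda_b>T$, and hence
\[
\widehat V_T\le e^{-rT}(X_T+\eps_0)\le N_T+(b+\eps_0)e^{-rT}.
\]
Payoffs are non-negative, so Theorem \ref{value}(iii) and Lemma \ref{lem:girsanov} yield
\[
V(x,y)\le\EE\big[\widehat V_{\tau_*\wedge\gamma\wedge T}\big]\le M_{x,y}(\tau_*,\gamma)+(b+\eps_0)e^{-rT}+x\,\PP\Big(\min_{t\le T}\Gamma_t>1/b\Big).
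\]
The last two terms vanish as $T\to\infty$. Thus $(\tau_*,\gamma_*)$ is a Nash equilibrium.
\smallskip

\emph{Step 2.} Assume that \eqref{cond} fails. Then either $\kappa<0$ or $L\equiv0$, so $L^*:=\sup_{t\ge0}L_t$ is finite a.s. It does not depend on $(x,y)$, and $\Gamma_t\ge\frac{1-y}{xy}e^{-L^*}$ for all $t$. Using optional sampling, the inequality $\tau_*\ge\lambda_a$, and Lemma \ref{lem:girsanov} together with $\EE[N_T]=x(1-y)$, we find
\[
\EE\big[e^{-r\tau_*}X_{\tau_*}\indic_{\{\tau_*\le T\}}\big]\le xy+\EE\big[N_T\indic_{\{\lambda_a\le T\}}\big]\le xy+x\,\PP\Big(e^{L^*}\ge\frac{a(1-y)}{xy}\Big).
\]
Letting $T\to\infty$ shows that the right-hand side bounds $M_{x,y}(\tau_*,\infty)$. For fixed $x>K$ this bound tends to zero as $y\downarrow0$, whereas $V(x,y)\ge x-K>0$. Hence $M_{x,y}(\tau_*,\infty)<V(x,y)$ for small $y$.
\end{proof}

\begin{rem}
Theorem \ref{Nash} contains \cite[Props.~7.3 and 7.6]{DGV}. Indeed, their hypotheses together cover the range \eqref{old}, and in that range both terms of
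\[
\kappa=\Big(r-\frac{\delta_0(\delta_0+\sigma^2)}{2\sigma^2}\Big)+\frac{\sigma^2-\delta_0}{2}
\]
are positive.
\end{rem}

\section{Concluding remarks}\label{sec:concl}

The proof of Theorem \ref{value} identifies every limit point of $(U^n)$ with $V$, so the whole sequence converges to $V$ uniformly on compact sets. It also gives the buyer an explicit substitute for $\tau_*$ when \eqref{cond} fails. By \eqref{buyer}, the time $\tau_*\wedge T$ guarantees $V(x,y)-\eps_0e^{-rT}$ for all parameters and all starting points. The negative part of Theorem \ref{Nash} concerns the pair $(\tau_*,\gamma_*)$ only, and does not exclude equilibria of another form.

Section \ref{sec:value} makes no use of the dimension of the state or of any monotonicity. The same argument applies to any diffusion in $\mathbb{R}^d$ with Lipschitz coefficients and any Lipschitz payoffs $0\le G_1\le G_2$ whose difference is bounded. The only change, apart from constants, is that the limit which closes the supermartingale is then merely non-negative on $\{\gamma_*=\infty\}$, which is enough for \eqref{seller}.

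\end{document}
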